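# A short proof of the Duchi–Ruan local minimax theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duchi and Ruan proved a local asymptotic minimax lower bound for constrained stochastic convex optimization. Their proof rests on an implicit function theorem for nonlinear programs and on the Hájek–Le Cam minimax theorem. We give a short proof that uses neither. One expansion of the objective locates the perturbed minimizer, and one integration bounds the risk. Beyond calculus and basic convexity, we use only the law of large numbers, the central limit theorem and the Brunn–Minkowski inequality. The proof covers all estimators and all symmetric quasiconvex losses, and it removes one of the five original assumptions.

## 1. The theorem

### Setting

Let $S\sim P$, and let $x_0$ minimize

$$F(x)=\mathbb E\,\ell(x;S)\qquad\text{over}\qquad \mathcal X=\{x\in\mathbb R^n: f_i(x)\le 0,\ i=1,\dots,m\}.$$

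Each $\ell(\cdot;s)$ is convex, and $\ell(x;S)$ is integrable for $x$ in a neighbourhood of $\mathcal X$. The $f_i$ are convex and $C^2$. Let $\mathcal A=\{i:f_i(x_0)=0\}$. Expectations and $L^2$ norms refer to $P$ unless marked otherwise. All given functions are measurable.

We assume the following.

**(H1)** There is a random vector $\dot\ell=\dot\ell(S)\in L^2$ such that, as $\Delta\to0$ with $x_0+\Delta\in\mathcal X$,

$$\|\ell(x_0+\Delta;S)-\ell(x_0;S)-\dot\ell^{\top}\Delta\|_{L^2}=o(|\Delta|),$$

$$F(x_0+\Delta)=F(x_0)+\nabla F(x_0)^\top\Delta+\tfrac12\Delta^\top\nabla^2F(x_0)\Delta+o(|\Delta|^2).$$

**(H2)** There are $\lambda_i>0$ with $\nabla F(x_0)+\sum_{i\in\mathcal A}\lambda_i\nabla f_i(x_0)=0$. Either the active constraints are affine, or their gradients at $x_0$ are linearly independent.

**(H3)** The matrix $H=\nabla^2F(x_0)+\sum_{i\in\mathcal A}\lambda_i\nabla^2f_i(x_0)$ is positive definite on

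$$\mathcal T=\{w:\nabla f_i(x_0)^\top w=0\text{ for all }i\in\mathcal A\}.$$

Let $\Pi$ be the orthogonal projector onto $\mathcal T$. Put

$$D=(\Pi H\Pi)^\dagger,\qquad \Sigma=\operatorname{Cov}(\dot\ell),\qquad Z\sim N(0,D\Sigma D).$$

Fix $\chi:\mathbb R\to[-1,1]$ with $\chi(a)=a$ for $|a|\le\frac12$. A *score* is a function $g=g(S)\in L^2$, with values in some $\mathbb R^d$, such that $\mathbb Eg=0$. For small $u\in\mathbb R^d$, define

$$dP_u=p_u\,dP,\qquad p_u=\frac{1+\chi(u^\top g)}{C_u},\qquad C_u=1+\mathbb E\chi(u^\top g).$$

Let $x_u$ be any minimizer of $F_u(x)=\mathbb E_{P_u}\ell(x;S)$ over $\mathcal X$. We will see that one exists for small $u$.

Let $L:\mathbb R^n\to\mathbb R$ be symmetric and quasiconvex. The local minimax risk is

$$R_k(g,c)=\inf_{\hat x}\ \sup_{|u|\le c/\sqrt k}\ \mathbb E_{P_u^k}L\big(\sqrt k(\hat x-x_u)\big),$$

where the infimum is over all estimators $\hat x(S_1,\dots,S_k)$. Finally, put

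$$\Sigma_g=\mathbb E[\dot\ell g^\top]\,\mathbb E[gg^\top]^\dagger\,\mathbb E[g\dot\ell^\top],\qquad Z_g\sim N(0,D\Sigma_gD).$$

> **Theorem.** Assume (H1)–(H3). For every score $g$:
>
> (a) $\displaystyle\lim_{c\to\infty}\liminf_{k\to\infty}R_k(g,c)\ge \mathbb EL(Z_g)$.
>
> (b) $\mathbb EL(Z_g)\le\mathbb EL(Z)$, with equality for $g^\star=\dot\ell-\mathbb E\dot\ell$.
>
> In particular, every sequence of estimators satisfies
> $$\sup_{d,g}\ \lim_{c\to\infty}\liminf_{k\to\infty}\sup_{|u|\le c/\sqrt k}\mathbb E_{P_u^k}L\big(\sqrt k(\hat x_k-x_u)\big)\ge\mathbb EL(Z),$$
> and $g^\star$ alone yields this bound.

### Relation to the original statement

This contains the main lower bound of Duchi and Ruan [1, Theorem 1]. Part (b) is their assertion that $g^\star$ achieves the supremum, in the sense in which they prove it. Their theorem uses Assumptions A–E, and A–D already imply our hypotheses:

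- Assumption A gives $\nabla F(x_0+\Delta)=\nabla F(x_0)+\nabla^2F(x_0)\Delta+O(|\Delta|^2)$ on $\mathcal X$. Integrating along a segment gives the second line of (H1).
- Assumptions B and C give (H2) and (H3). Here (H2) is the usual multiplier form of their condition that $-\nabla F(x_0)$ lies in the relative interior of the normal cone.
- Assumption D says that $\dot\ell=\nabla\ell(x_0;S)$ is in $L^2$ and that $\|\nabla\ell(x_0+\Delta;S)-\dot\ell\|_{L^2}=O(|\Delta|)$ on $\mathcal X$. The first line of (H1) follows, because convexity gives
$$0\le \ell(x_0+\Delta;S)-\ell(x_0;S)-\dot\ell^\top\Delta\le(\nabla\ell(x_0+\Delta;S)-\dot\ell)^\top\Delta.$$

One correction is necessary. The arXiv version of [1] writes $\Pi H^\dagger\Pi$ for $D$. The two matrices agree when $H\mathcal T\subseteq\mathcal T$, but in general the bound with $\Pi H^\dagger\Pi$ is false (Section 4). The correct matrix $(\Pi H\Pi)^\dagger$ appears in the supplement of [1] and in [2].

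## 2. Previous work and what is new

The simplest earlier proof of the full result that I know is that of [1]. Davis, Drusvyatskiy and Jiang [2] extend its approach to variational inequalities with a smooth solution map. Cutler, Díaz and Drusvyatskiy [3] extend it to decision-dependent distributions, again invoking the Hájek–Le Cam theorem, for lower semicontinuous losses.

The more elementary routes have narrower scope. The van Trees inequality treats quadratic losses [4] and squared norms [5]. The textbook proof of the Hájek–Le Cam theorem in [6, Theorem 8.11] assumes tight estimators and a lower semicontinuous loss, as the formalization [7] makes explicit. The recent bounds in [8] and [9] concern, respectively, unconstrained problems and regret for linear objectives.

The present proof removes both of the large theorems that [1] imports.

| Step | In [1] | Here |
|---|---|---|
| Perturbed objective | Joint $C^2$ smoothness of $F_u(x)$, using Assumption E | One inner product in $L^2$ |
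| Perturbed minimizer | Implicit function theorem for nonlinear programs [10, Theorem 2G.8] | The expansion (2), with the multipliers held fixed |
| Risk bound | Local asymptotic normality and the Hájek–Le Cam theorem [11, Theorem 3.11.5] | A one-sided likelihood bound and Fubini's theorem |

The last step is short because the estimator is eliminated at each finite $k$, before any limit is taken. Since the integrand is nonnegative, bad samples can simply be discarded. No contiguity, tightness, uniform integrability or limit experiment is needed.

The proof also gives more than the original statement.

- Assumption E, which requires twice differentiable sample losses and further moment bounds, is not needed. Even nondifferentiable losses are allowed. An example is $|x-s|$, when $S$ is integrable and has a continuous positive density at its median.
- It gives the explicit bound (5) at every finite radius $c$.

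The individual devices are classical. Combining a flat prior with Anderson's inequality [12] follows the approach of Hájek [13] and Ibragimov and Has'minskii [14, §II.12], who also obtain finite-radius bounds. Rescaled objectives and parabolic paths are standard in sensitivity analysis [15]. Trapping minimizers by convexity is as in Hjort and Pollard [16]. Everything we need from these sources is proved below.

## 3. Proof

### Normalizations

Symmetry and quasiconvexity give $L\ge L(0)$, so we may assume $L\ge L(0)=0$. Also, $L$ is locally bounded, since on a cube it is at most its largest value at a vertex.

Let $K=\mathbb E[gg^\top]$ have rank $r$. If $r=0$, then $Z_g=0$ and both inequalities are trivial. Otherwise, diagonalize $K$ to get $M\in\mathbb R^{d\times r}$ with $M^\top KM=I_r$ and $MM^\top=K^\dagger$.

Tilting by $M^\top g$ with parameter $v$ is the same as tilting by $g$ with parameter $Mv$. Conversely, $u^\top g=(M^\top Ku)^\top M^\top g$ almost surely. So replacing $g$ by $M^\top g$ changes neither side of (a). We may therefore assume $\mathbb E[gg^\top]=I_r$. Put

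$$\Gamma=\mathbb E[\dot\ell g^\top],\qquad B=-D\Gamma,\qquad G\sim N(0,I_r).$$

Then $\Sigma_g=\Gamma\Gamma^\top$, and $Z_g$ has the law of $BG$. Write $\varphi$ for the density of $G$.

The difference $|\chi(a)-a|$ vanishes for $|a|\le\frac12$ and is at most $3|a|\le6a^2$ otherwise. Since $g\in L^2$, we have $\mathbb E[(u^\top g)^2;\,|u^\top g|>\frac12]=o(|u|^2)$. Hence

$$C_u=1+o(|u|^2),\qquad \|p_u-1-u^\top g\|_{L^2}=o(|u|). \tag{1}$$

### How the minimizer moves

**Lemma 1.** *Fix $c>0$. For large $k$, the minimizers $x_{h/\sqrt k}$ exist for all $|h|\le c$, and*

$$\sup_{|h|\le c}\big|\sqrt k\,(x_{h/\sqrt k}-x_0)-Bh\big|\to0.$$

*Proof.* By compactness, it suffices to work along an arbitrary subsequence of $k$ with parameters $h_k\to h$. Write $t=k^{-1/2}$. On the closed convex set $\mathcal X_k=\{w:x_0+tw\in\mathcal X\}$, define

$$Q_k(w)=k\,[F_{th_k}(x_0+tw)-F_{th_k}(x_0)].$$

This function is convex. It is continuous because $p_{th_k}$ is bounded, so that $F_{th_k}$ is finite near $\mathcal X$.

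Suppose $w_k\in\mathcal X_k$ and $w_k\to w$, possibly along a further subsequence. We have

$$Q_k(w_k)=k[F(x_0+tw_k)-F(x_0)]+\mathbb E\left[\frac{p_{th_k}-1}{t}\cdot\frac{\ell(x_0+tw_k;S)-\ell(x_0;S)}{t}\right].$$

By (1) and (H1), the two factors in the expectation converge in $L^2$ to $h^\top g$ and $w^\top\dot\ell$. For the first term, add and subtract $\sum_{\mathcal A}\lambda_if_i$. The function $F+\sum_{\mathcal A}\lambda_if_i$ has gradient $0$ and Hessian $H$ at $x_0$, and $-f_i=|f_i|$ on $\mathcal X$. Thus, with $q(w)=\frac12w^\top Hw+w^\top\Gamma h$,

$$Q_k(w_k)=q(w)+k\sum_{i\in\mathcal A}\lambda_i|f_i(x_0+tw_k)|+o(1). \tag{2}$$

By (H3), the unique minimizer of $q$ on $\mathcal T$ is $w_*=Bh$. We draw two conclusions from (2).

**(i)** *If $Q_k(w_k)\le0$ and $w_k\to w$, then $w\in\mathcal T$ and $q(w)\le\liminf Q_k(w_k)$.*

The inequality is immediate. Since every $\lambda_i>0$, (2) also forces $f_i(x_0+tw_k)=O(t^2)$ for $i\in\mathcal A$. Dividing by $t$ gives $\nabla f_i(x_0)^\top w=0$.

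**(ii)** *We have $\limsup_k\inf_{\mathcal X_k}Q_k\le q(w_*)$.*

The inactive constraints hold near $x_0$. If the active constraints are affine, take $w_k=w_*$ in (2). Otherwise, fix $\delta>0$ and use linear independence to solve

$$\nabla f_i(x_0)^\top v=-\tfrac12w_*^\top\nabla^2f_i(x_0)w_*-\delta\qquad(i\in\mathcal A).$$

For $w_k=w_*+tv$, Taylor's formula gives $kf_i(x_0+tw_k)\to-\delta$. So $w_k\in\mathcal X_k$ eventually, and $Q_k(w_k)\to q(w_*)+\delta\sum\lambda_i$. Let $\delta\downarrow0$.

To finish, choose $\rho>0$ so that $q>0$ on $\mathcal T\cap\{|w|=\rho\}$. By (i) and compactness of the sphere, the set $\{w\in\mathcal X_k:Q_k(w)\le0\}$ eventually misses $\{|w|=\rho\}$. This set is closed, convex and contains $0$, so it is a compact subset of $\{|w|<\rho\}$. Hence minimizers of $Q_k$ exist and stay bounded. By (i) and (ii), each of their limit points minimizes $q$ on $\mathcal T$, and so equals $Bh$. ∎

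### Centring is optimal

We need the following form of Anderson's inequality, in which the shift may lie outside the range of $B$.

**Lemma 2.** *Let $N:\mathbb R^n\to[0,\infty)$ be symmetric and quasiconvex. For all $a\in\mathbb R^n$ and $0\le\rho\le\infty$,*

$$\int_{|z|\le\rho}N(a-Bz)\varphi(z)\,dz\ge\int_{|z|\le\rho}N(Bz)\varphi(z)\,dz.$$

*Proof.* The weight $\varphi(z)\mathbf 1\{|z|\le\rho\}$ is a mixture of indicators of centred balls $V$, and $N=\int_0^\infty(1-\mathbf 1\{N<s\})\,ds$. So it suffices to show that the convex set $A_a=\{z\in V:N(a-Bz)<s\}$ has largest volume at $a=0$.

Symmetry and quasiconvexity give $\frac12A_a+\frac12(-A_a)\subseteq A_0$. The Brunn–Minkowski inequality states that $\operatorname{vol}(\frac12A+\frac12A')\ge\sqrt{\operatorname{vol}A\cdot\operatorname{vol}A'}$ for bounded convex sets $A,A'$. Hence $\operatorname{vol}A_0\ge\operatorname{vol}A_a$. ∎

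### Proof of (a)

Fix $c,\varepsilon>0$, and let $U=\{h\in\mathbb R^r:|h|\le c\}$.

**Step 1: bound the likelihood from below.** Let $S_1,\dots,S_k$ be i.i.d. from $P$, and set

$$Y_k=\frac1{\sqrt k}\sum_j g(S_j),\qquad V_k=\frac1k\sum_j g(S_j)g(S_j)^\top,\qquad m_k=\max_j\frac{|g(S_j)|}{\sqrt k}.$$

Then $Y_k\to G$ in law and $V_k\to I_r$ in probability. Also $m_k\to0$ in probability, because $\Pr(m_k>\delta)\le\delta^{-2}\mathbb E[|g|^2;\,|g|>\delta\sqrt k]$.

Let $\Lambda_k(h)=\prod_jp_{h/\sqrt k}(S_j)$. For $|a|\le\frac12$ we have $\log(1+a)\ge a-\frac12a^2-|a|^3$. So when $cm_k\le\frac12$, every $h\in U$ satisfies

$$\log\Lambda_k(h)\ge h^\top Y_k-(\tfrac12+cm_k)\,h^\top V_kh-k\log C_{h/\sqrt k}.$$

By (1), the last term tends to $0$ uniformly on $U$. Hence there are events $E_k$ with $\Pr(E_k)\to1$ on which

$$\Lambda_k(h)\ge e^{-\varepsilon}e^{h^\top Y_k-|h|^2/2}=e^{-\varepsilon}\,\frac{\varphi(h-Y_k)}{\varphi(Y_k)}\qquad\text{for all }h\in U. \tag{3}$$

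**Step 2: average over $h$.** Put $L_\varepsilon(y)=\inf_{|e|<\varepsilon}L(y+e)$. Its strict sublevel sets $\{L<s\}+\{|e|<\varepsilon\}$ are open, symmetric and convex. So $L_\varepsilon$ is measurable, symmetric and quasiconvex.

Take any estimator $\hat x$, and put $\xi=\sqrt k(\hat x-x_0)$. By Lemma 1, for $k$ beyond a threshold that does not depend on $\hat x$,

$$L\big(\sqrt k(\hat x-x_{h/\sqrt k})\big)\ge L_\varepsilon(\xi-Bh)\qquad\text{for all }h\in U.$$

A supremum is at least an average, so the maximal risk of $\hat x$ is at least

$$\frac1{\operatorname{vol}U}\ \mathbb E\int_U\Lambda_k(h)L_\varepsilon(\xi-Bh)\,dh.$$

The integrand is nonnegative. Keep only the event $E_k$ and the points $h=Y_k+z$ with $|z|\le c-|Y_k|$. Apply (3), and then Lemma 2 with $a=\xi-BY_k$. The estimator disappears:

$$R_k(g,c)\ge\frac{e^{-\varepsilon}}{\operatorname{vol}U}\ \mathbb E\left[\mathbf 1_{E_k}\frac{J(Y_k)}{\varphi(Y_k)}\right],\qquad J(y)=\int_{|z|\le c-|y|}L_\varepsilon(Bz)\varphi(z)\,dz. \tag{4}$$

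The function $J/\varphi$ is continuous and vanishes outside $U$. By the central limit theorem, the expectation in (4) tends to $\int J(y)\,dy$. By Fubini's theorem,

$$\int J(y)\,dy=\operatorname{vol}U\cdot\mathbb E\big[L_\varepsilon(BG)\,(1-|G|/c)_+^r\big].$$

**Step 3: let $\varepsilon\downarrow0$ and $c\uparrow\infty$.** We claim that $L_\varepsilon(Bz)\uparrow L(Bz)$ for almost every $z$. This is obvious for continuous $L$.

In general, suppose $\lim_\varepsilon L_\varepsilon(Bz)<s<L(Bz)$ with $s$ rational, and let $C=\{L<s\}$. Then $Bz\in\overline C\setminus C$. A nonempty symmetric convex set contains $0$ in its relative interior, so $\theta Bz\in C$ for $0\le\theta<1$. Thus $z$ lies on the boundary of the convex set $\{z':Bz'\in C\}$. These countably many boundaries have Lebesgue measure zero, which proves the claim.

Monotone convergence now gives

$$\boxed{\ \liminf_{k\to\infty}R_k(g,c)\ge\mathbb E\big[L(BG)\,(1-|G|/c)_+^r\big]\ } \tag{5}$$

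for every score with identity covariance. As $c\uparrow\infty$, the right side increases to $\mathbb EL(BG)=\mathbb EL(Z_g)$, whether finite or not. ∎

### Proof of (b)

We have $\Sigma-\Gamma\Gamma^\top=\operatorname{Cov}(\dot\ell-\Gamma g)\succeq0$. So $Z$ has the law of $W-BG$, where $W$ is a centred Gaussian vector independent of $G$. Conditioning on $W$ and applying Lemma 2 with $\rho=\infty$ gives $\mathbb EL(Z)\ge\mathbb EL(Z_g)$. Finally, $\Sigma_{g^\star}=\Sigma\Sigma^\dagger\Sigma=\Sigma$, which gives the equality. ∎

## 4. Two complements

Neither is used in the proof above.

**The correction to $D$ is necessary.** Let $S$ be a uniform random sign, let $\mathcal X=\{x\in\mathbb R^2:x_2\le0\}$, and take

$$\ell(x;s)=\tfrac12x^\top Hx-sx_1-x_2,\qquad H=\begin{pmatrix}1&1\\1&2\end{pmatrix},\qquad L(y)=|y|^2.$$

All the assumptions of [1] hold, with minimizer $0$, multiplier $1$, and $\Pi=\Sigma=e_1e_1^\top$. Under any law on $\{\pm1\}$ with mean $\mu$, the minimizer is $(\mu,0)$, with multiplier $1-\mu$. So the estimator $(k^{-1}\sum_jS_j,\,0)$ has rescaled risk $1-\mu^2\le1$ under every tilt.

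Here $\Pi H^\dagger\Pi=2e_1e_1^\top$, which would give the false lower bound $4$. The matrix $D=e_1e_1^\top$ gives the sharp bound $1$.

**For continuous $L$, part (a) is an equality.** Normalize $g$ as in Section 3, and let $h_k\to h$ with $|h_k|\le c$. By (1), under $P_{h_k/\sqrt k}$ the score $g$ has mean $(h+o(1))/\sqrt k$. The densities are uniformly bounded and tend to $1$ in $L^2$, so the covariance of $g$ tends to $I_r$ and Lindeberg's condition holds. Hence $Y_k\to h+G$ in law under these tilts.

For $b>c$, consider the estimator $x_0+k^{-1/2}BY_k\mathbf 1\{|Y_k|\le b\}$. Its rescaled error is bounded. Lemma 1 and the continuous mapping theorem give

$$\limsup_kR_k(g,c)\le\mathbb EL(BG)+\Pr(|G|>b-c)\max_{|h|\le c}L(Bh).$$

Letting $b\to\infty$ proves equality in (a). By (b), for continuous losses $g^\star$ therefore maximizes the limiting minimax risk itself, and the maximum is $\mathbb EL(Z)$.

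## References

1. J. C. Duchi and F. Ruan. Asymptotic optimality in stochastic optimization. *Ann. Statist.* 49 (2021), 21–48. Numbering follows arXiv:1612.05612.
2. D. Davis, D. Drusvyatskiy and L. Jiang. Asymptotic normality and optimality in nonsmooth stochastic approximation. arXiv:2301.06632.
3. J. Cutler, M. Díaz and D. Drusvyatskiy. Stochastic approximation with decision-dependent distributions: asymptotic normality and optimality. *J. Mach. Learn. Res.* 25 (2024).
4. E. Gassiat and G. Stoltz. The van Trees inequality in the spirit of Hájek and Le Cam. arXiv:2402.06431.
5. K. Takatsu and A. K. Kuchibhotla. Generalized van Trees inequality: local minimax bounds for non-smooth functionals and irregular statistical models. arXiv:2405.06437.
6. A. W. van der Vaart. *Asymptotic Statistics*. Cambridge University Press, 1998.
7. T. Wei, Z. Zheng, E. X. Fang and J. Lu. Hypothesis-disciplined multi-agent automated formalization of asymptotic statistical theory. arXiv:2606.20642.
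8. L. Jiang and A. Pananjady. Instance-optimal stochastic convex optimization: can we improve upon sample-average and robust stochastic approximation? arXiv:2603.25657.
9. H. Yang and M. Yuan. Geometry, local minimax risk, and the limits of sample average approximation in linear stochastic optimization. arXiv:2611.25007.
10. A. L. Dontchev and R. T. Rockafellar. *Implicit Functions and Solution Mappings*, 2nd ed. Springer, 2014.
11. A. W. van der Vaart and J. A. Wellner. *Weak Convergence and Empirical Processes*. Springer, 1996.
12. T. W. Anderson. The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities. *Proc. Amer. Math. Soc.* 6 (1955), 170–176.
13. J. Hájek. Local asymptotic minimax and admissibility in estimation. *Proc. Sixth Berkeley Symp. Math. Statist. Probab.* 1 (1972), 175–194.
14. I. A. Ibragimov and R. Z. Has'minskii. *Statistical Estimation: Asymptotic Theory*. Springer, 1981.
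15. J. F. Bonnans and A. Shapiro. *Perturbation Analysis of Optimization Problems*. Springer, 2000.
16. N. L. Hjort and D. Pollard. Asymptotics for minimisers of convex processes. Technical report, 1993.
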